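# Constant Stokes matrices and the local inverse problem for $q$-difference equations with arbitrary slopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $|q|>1$ we classify linear $q$-difference equations over $\mathbb C(\{z\})$, with arbitrary rational slopes, by their formal data and finitely many constant Stokes matrices. The classification is an equivalence of tensor categories. It gives an explicit wild fundamental group. This removes the "good value of $q$" hypothesis from a theorem of Sauloy and treats all denominators at once. We then solve the local inverse Galois problem for arbitrary slopes, also with prescribed formal type.

## 1. Introduction

### 1.1. Known results

Fix $q\in\mathbb C$ with $|q|>1$ and let $K=\mathbb C(\{z\})$. A $q$-difference module is a finite-dimensional $K$-vector space $M$ with a bijection $\Phi$ that is semilinear for $z\mapsto qz$. These modules form a Tannakian category $\mathcal E$. Let $\mathcal E^r$ be the full subcategory of modules with slopes in $\frac1r\mathbb Z$. The Galois group of $M$ is the Tannakian group of the subcategory generated by $M$. Up to isomorphism it does not depend on the fibre functor over $\mathbb C$ [DM].

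For integral slopes, Ramis, Sauloy and Zhang [RSZ] obtained normal forms, explicit meromorphic Stokes operators and the analytic classification. Ramis and Sauloy [RS] described the wild fundamental group of $\mathcal E^1$ and solved the inverse problem in $\mathcal E^1$.

For arbitrary slopes, the following is known.

* Van der Put and Reversat [PR] obtained the formal classification, the formal Galois group and the moduli spaces with fixed formal type.
* Bugeaud [B] obtained normal forms and Stokes operators in certain cases.
* Sauloy [S20, S24] extended the cohomological classification of [RSZ].
* Sauloy [S20, §4.6] presented the wild fundamental group of each $\mathcal E^r$ as a free Lie algebra with an explicit monomial action of a Heisenberg-type group.

The last theorem assumes that $q$ is *good*: no Laurent coefficient of any positive power of the Jacobi theta function $\theta_q$ vanishes. Bad values exist [S20, §4.2.4]. For them, [S20] only indicates an analogue with an unspecified basis. Explicit Stokes operators and the inverse problem for arbitrary slopes are left open in [S20, §1.2].

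### 1.2. New results

Write $\mathbf e(x)=e^{2\pi ix}$. A **formal datum** is a finite-dimensional complex vector space $V$ with operators $D,a,b,\tau$ such that:

* $D$ is diagonalizable with rational eigenvalues, called *weights*;
* $a$ and $b$ are diagonalizable with eigenvalues of modulus $1$, and $\tau$ is nilpotent;
* $D$ and $\tau$ commute with all four operators, and $ab=\mathbf e(D)\,ba$.

Write $V_\mu$ for the weight spaces. Tensor products and Hom spaces of formal data are formal data, with $a,b$ acting as group elements and $D,\tau$ as Lie algebra elements. In particular $\mathfrak g=\operatorname{End}V$ is one. Put
$$\mathfrak g_+=\bigoplus_{\delta>0}\mathfrak g_\delta,\qquad b_p=b\,\mathbf e(pD)\quad(p\in\mathbb R).$$
Then $ab_pa^{-1}=b_{p+1}$. A superscript $b_p$ denotes the space of fixed vectors.

A **Stokes datum** is a formal datum together with matrices
$$S_p\in 1+\mathfrak g_+^{\,b_p}\quad(p\in\mathbb R),\qquad S_{p+1}=aS_pa^{-1}.$$
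Call $p$ *singular* if $\mathfrak g_+^{\,b_p}\ne0$. There are finitely many singular $p$ modulo $\mathbb Z$. Morphisms of Stokes data are linear maps intertwining all the operators, and the tensor product uses $S_p\otimes S'_p$.

**Theorem A.** *For every $|q|>1$, the category $\mathcal E$ is equivalent, as a $\mathbb C$-linear tensor category, to the category of Stokes data. If $M$ corresponds to $(V,S)$, then:*

1. *The slopes of $M$ are the eigenvalues of $-D$, and the graded module $\operatorname{gr}M$ corresponds to $(V,1)$.*
2. *The isomorphism classes of pairs $(M',\ \operatorname{gr}M'\xrightarrow{\sim}\operatorname{gr}M)$ are in bijection with $\prod_{0\le p<1}(1+\mathfrak g_+^{\,b_p})$.*
3. *The Galois group of $M$ is the Zariski closure of the group generated by $\exp(\mathbb CD)$, $a$, $b$, $e^\tau$ and the $S_p$ with $0\le p<1$.*

The $S_p$ are the jumps of sums of the divergent gauge transformation from $\operatorname{gr}M$ to $M$. These sums are given by explicit iterated integrals (§§3–4).

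Let $\Gamma$ be the group generated by $a,b$ and a central copy $\{c(x):x\in\mathbb Q\}$ of $\mathbb Q$, with the relation $aba^{-1}b^{-1}=c(1)$. For each $\delta\in\mathbb Q_{>0}$ fix an integer $r_\delta\geq 1$ with $r_\delta\delta\in\mathbb Z$, for instance the denominator of $\delta$. Let $\mathfrak L$ be the free Lie algebra on $\tau$ and the symbols
$$\Psi(\delta,p,\alpha),\qquad \delta\in\mathbb Q_{>0},\quad 0\le p<r_\delta,\quad |\alpha|=1 .$$
Extend the notation to all real $p$ by $\Psi(\delta,p+r_\delta,\alpha)=\alpha\Psi(\delta,p,\alpha)$. Let $\Gamma$ fix $\tau$ and act on $\Psi=\Psi(\delta,p,\alpha)$ by
$$c(x)\cdot\Psi=\mathbf e(x\delta)\Psi,\qquad b\cdot\Psi=\mathbf e(-p\delta)\Psi,\qquad a\cdot\Psi=\Psi(\delta,p+1,\alpha).\tag{1}$$
A representation of $\mathfrak L\rtimes\Gamma$ is a compatible pair of representations on a finite-dimensional space. Call it *admissible* if $c(x)$ acts as $\mathbf e(xD)$, where $(D,a,b,\tau)$ is a formal datum.

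**Theorem B.** *For every $|q|>1$, the category $\mathcal E$ is tensor equivalent to the category of admissible representations of $\mathfrak L\rtimes\Gamma$. The Galois group of a module is the smallest algebraic group containing the image of $\Gamma$ and the exponential of the image of $\mathfrak L$.*

To describe $\mathcal E^r$, impose $c(r)=1$, keep only $\delta\in\frac1r\mathbb Z$, and take $r_\delta=r$. The group $\Gamma/c(r\mathbb Z)$ is Sauloy's extension of $\mathbb Z^2$ by $\mathbb Q/\mathbb Z$. In weight $n/r$ there are $n$ generators for each point $(\mathbf e(-p\delta),\alpha)$ of a real $2$-torus, as in [S20]. So we obtain a presentation of the same shape as his, with different generators and no condition on $q$. Admissibility concerns only the formal part, and it is needed already in rank one.

**Theorem C.** *Let $G$ be a complex linear algebraic group with unipotent radical $G_u$. Put $H=G/G_u$, $T=H^\circ$, $\mathfrak u=\operatorname{Lie}G_u$ and $\mathfrak u^{\rm ab}=\mathfrak u/[\mathfrak u,\mathfrak u]$. Then $G$ is the Galois group of an object of $\mathcal E$ if and only if:*

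1. *$G/G^\circ$ is abelian and generated by at most two elements;*
2. *$T$ is central in $H$, and hence is a torus;*
3. *$(\mathfrak u^{\rm ab})^T$ has dimension at most $1$, and $H$ acts trivially on it;*
4. *some cocharacter of $T$ pairs positively with every nonzero weight of $T$ on $\mathfrak u^{\rm ab}$.*

*In that case every faithful representation of $G$ is realized by a module. For every module with group $G$, the least common denominator of the slopes is the order of $[H,H]$.*

The case of abelian $H$ is thus the integral-slope problem solved in [RS]. Theorem C follows from a finer result.

**Theorem D.** *Fix a formal datum $V$. Let $H_V$ be the Zariski closure of $\langle\exp(\mathbb CD),a,b\rangle$, and let $G_V=H_V\times\exp(\mathbb C\tau)$. The Galois groups of modules with formal datum $V$ are exactly the groups $\exp(\mathfrak s)\rtimes G_V$, where $\mathfrak s\subset\mathfrak g_+$ is a $G_V$-stable Lie subalgebra with the following property. In*
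$$\bar{\mathfrak s}=\mathfrak s/([\mathfrak s,\mathfrak s]+[\tau,\mathfrak s]),$$
*each irreducible $H_V$-module of weight $d/r$, in lowest terms, has multiplicity at most $d$.*

### 1.3. Method and credits

Our normal form is a logarithmic, tensor-compatible variant of that of Birkhoff and Guenther [BG, RSZ]. Formal data are a variant of the descent data of [PR].

As in Sauloy's algebraic summation [S04b], we sum level by level, using a side condition that forces uniqueness. We replace his condition on poles by a Gaussian growth condition on the Riemann surface of the logarithm. This condition is multiplicative and makes sense for all rational slopes. It produces constant jumps, so no residues or base points are needed.

Gaussian summation of $q$-series goes back to Ramis, Zhang [Z] and Marotte–Zhang [MZ]. Its compatibility with products is studied for slope one in [DZ]. Our integrals are of Mordell type [Mor]. Theorem A is modelled on Ramis's classification of differential equations [PS, Theorem 9.11].

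## 2. A normal form compatible with tensor products

Fix $\lambda$ with $q=e^\lambda$, and put $q^x=e^{\lambda x}$. We use two published results on $\mathcal E$, with the sign convention for slopes of [S20].

**(F1)** [S04a] Every module $M$ has a unique filtration by submodules whose successive quotients are pure (have a single slope), with strictly increasing slopes. The direct sum of these quotients is $\operatorname{gr}M$.

**(F2)** [PR, Proposition 1.3 and Corollary 1.6] Every pure module is a direct sum of modules $M_1\otimes M_2$ of the following kind. The module $M_1$ has rank $r$ and a cyclic vector $f$ with $\Phi^rf=\gamma z^df$, where $\gamma\in\mathbb C^*$ and $\gcd(d,r)=1$. The module $M_2$ is given by a constant unipotent matrix. The slope is $-d/r$.

In [PR] one has $|q|<1$; replace $\Phi$ by $\Phi^{-1}$ to pass to our setting.

**Lemma 1.** *A formal datum with $\tau=0$ is a direct sum of irreducible ones. An irreducible $W$ of weight $d/r$, in lowest terms, has a basis $w,bw,\dots,b^{r-1}w$ with $aw=\alpha w$ and $b^r=\beta$. All $\alpha,\beta$ of modulus $1$ occur. If $d>0$, then:*

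* *$\ker(a-\mathbf e(x))\ne0$ for exactly $d$ values $x\in[0,d/r)$;*
* *$W^{b_p}\ne0$ for exactly $d$ values $p\in[0,1)$.*

*All these nonzero spaces are lines.*

*Proof.* In weight $d/r$ we have $ab=\zeta ba$, with $\zeta$ a primitive $r$-th root of unity. So $a^r$ and $b^r$ are central and diagonalizable, and we may assume they are scalars. Then $b$ permutes the $r$ eigenspaces of $a$ cyclically. A basis of one eigenspace gives the decomposition, and the stated formulas define a datum for any $\alpha,\beta$.

On an irreducible datum, each of $a,b$ has simple spectrum, equal to a coset of the $r$-th roots of unity. Hence the relevant $x$ form a coset of $\frac1r\mathbb Z$, and the relevant $p$ form a coset of $\frac1d\mathbb Z$. ∎

For a formal datum $V$, let $P(V)$ be the space of series
$$f=\sum_{x\in\mathbb R}f_xz^x,\qquad f_x\in V,\quad af_x=\mathbf e(x)f_x,$$
whose exponents are bounded below and which converge for small $|z|$. If $(v_j)$ is a basis of $V$ with $av_j=\mathbf e(x_j)v_j$, then $(v_jz^{x_j})$ is a $K$-basis of $P(V)$. Hence $P$ is exact and commutes with tensor products and Hom.

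Define a semilinear bijection $\phi$ of $P(V)$ by $\phi f=q^{D/2}z^Dbe^\tau f(qz)$. It preserves $P(V)$ because $ab=\mathbf e(D)ba$. For $w\in V_\mu$ and $k\in\mathbb Z$,
$$\phi^k(wz^x)=q^{kx+\mu k^2/2}\,(be^\tau)^kw\;z^{x+k\mu}.\tag{2}$$
The operator $\phi$ is compatible with tensor products and Hom. In particular it is an algebra automorphism of $P(\mathfrak g)$.

Take $W$ as in Lemma 1, with $\alpha=\mathbf e(x)$. Then $f=wz^x$ is a cyclic vector of $P(W)$, and $\phi^rf=q^{rx+dr/2}\beta z^df$. The constant ranges over all of $\mathbb C^*$ as $x$ and $\beta$ vary. The unipotent modules in (F2) come from data with $D=0$ and $a=b=1$. Therefore every direct sum of pure modules is isomorphic to some $(P(V),\phi)$. Also $P(V_\mu)$ is pure of slope $-\mu$, since it is a successive extension of modules $P(W)$ with $W$ irreducible of weight $\mu$.

If $W$ has a single weight $\delta>0$, put
$$Q(W)=\Big\{\sum_{0\le x<\delta}f_xz^x\Big\}\subset P(W).$$

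**Lemma 2.** *Let $W$ have a single weight $\delta$.*

1. *If $\delta\ne0$, then $1-\phi$ is injective on $P(W)$. If $\delta=0$, its kernel consists of the constants fixed by $a,b$ and killed by $\tau$.*
2. *If $\delta>0$, then $P(W)=(1-\phi)P(W)\oplus Q(W)$.*

*Proof.* (1) If $\delta\ne0$, then $\phi$ changes the least exponent. If $\delta=0$, the equation is $f_x=q^xbe^\tau f_x$. The eigenvalues of $be^\tau$ have modulus $1$, so only $x=0$ can occur. Now use the Jordan decomposition of $be^\tau$.

(2) Write $h=\sum_n h^{(n)}$, where $h^{(n)}$ has exponents in $[n\delta,(n+1)\delta)$. Norm each block by the sum of the norms of its coefficients. By (2) and the convergence of $h$, there is $C$ such that
$$\|\phi^{-k}h^{(n+k)}\|\le C^{n+k+1}|q|^{-\delta k^2/2}\qquad(n,k\ge0).$$
So $B(h)=\sum_n\phi^{-n}h^{(n)}$ converges in $Q(W)$. The map $B$ is the identity on $Q(W)$ and vanishes on $(1-\phi)P(W)$.

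Suppose $B(h)=0$, and put
$$f^{(n)}=\sum_{k\ge0}\phi^kh^{(n-k)}=-\sum_{k\ge1}\phi^{-k}h^{(n+k)}.$$
The first expression shows that $f=\sum f^{(n)}$ has exponents bounded below and solves $(1-\phi)f=h$. The second shows that $f$ converges. ∎

A **normal form** is a pair $(V,N)$, where $V$ is a formal datum and $N=\sum_{\delta>0}N_\delta$ with $N_\delta\in Q(\mathfrak g_\delta)$. Morphisms are morphisms of formal data that intertwine $N$. The tensor product uses $N\otimes1+1\otimes N'$, which is again a normal form. From now on, subscripts $\delta,\epsilon$ on a series or function denote its weight components.

**Proposition 3.** *The functor $(V,N)\mapsto(P(V),e^N\phi)$ is a tensor equivalence from normal forms to $\mathcal E$. Passing to $\operatorname{gr}$ corresponds to setting $N=0$.*

*Proof.* It is a tensor functor because $e^{N\otimes1+1\otimes N'}=e^N\otimes e^{N'}$. The submodules $P(V_{\ge\mu})$ form the slope filtration, which gives the last assertion.

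*Essential surjectivity.* By (F1) and the discussion above, every module is isomorphic to some $(P(V),U\phi)$ with $U\in1+P(\mathfrak g_+)$. For $g\in P(\mathfrak g_\delta)$, the gauge transformation $1+g$ replaces $U$ by $(1+g)^{-1}U(1+\phi g)$. This leaves $\log U$ unchanged in weights below $\delta$, and subtracts $(1-\phi)g$ in weight $\delta$. By Lemma 2(2) we can bring the components of $\log U$ into $Q(\mathfrak g_\delta)$ one at a time, in increasing order of $\delta$.

*Full faithfulness.* The space $\operatorname{Hom}(V,V')$ carries the normal form $F\mapsto N'F-FN$, which gives the internal Hom of the two modules. So it suffices to prove the following for a normal form $(W,N)$: if $f=e^N\phi f$, then $f$ is a constant of weight $0$, fixed by $a,b$ and killed by $\tau$ and $N$.

The lowest-weight component of $f$ is fixed by $\phi$. By Lemma 2(1), $f$ has no component of negative weight, and its component of weight $0$ is a constant $w$ fixed by $a,b$ and killed by $\tau$.

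Let $\delta>0$, and suppose that $f_\epsilon=0$ and $N_\epsilon w=0$ for $0<\epsilon<\delta$. In weight $\delta$ the equation reads
$$(1-\phi)f_\delta=N_\delta w\in Q(W_\delta).$$
Lemma 2 gives $N_\delta w=0$ and $f_\delta=0$. Induction finishes the proof. ∎

## 3. Summation in one weight

Put $\omega=2\pi i/\lambda$ and $\kappa=\pi\operatorname{Im}\omega>0$. On the Riemann surface of the logarithm use the coordinates
$$z=q^t,\qquad t=u+v\omega\quad(u,v\in\mathbb R).$$
Thus $z^x=q^{xu}\mathbf e(xv)$. A *strip* is a set $\{|u|\le\rho\}$. Every monomial $z^x$ is bounded on strips.

On entire functions of $t$ with values in a formal datum, consider the commuting operators
$$(\phi f)(t)=q^{D(t+1/2)}be^\tau f(t+1),\qquad(\Lambda f)(t)=af(t-\omega).$$
The first agrees with our earlier $\phi$. The functions fixed by $\Lambda$ are the everywhere convergent two-sided series $\sum f_xz^x$ with $af_x=\mathbf e(x)f_x$.

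For $s\in\mathbb R$ put
$$E_s(t)=\exp\Big(-\tfrac\lambda2(t-s\omega)^2D-(t-s\omega)\tau\Big).$$
Using $\lambda\omega=2\pi i$, one checks that
$$\phi(E_sy)(t)=E_s(t)\,b_s\,y(t+1),\tag{3}$$
$$\big|q^{-\delta(t-s\omega)^2/2}\big|=|q|^{-\delta u^2/2}\,e^{\kappa\delta(v-s)^2},\tag{4}$$
$$E_s(t)=E_p(t)\,\mathbf e\big((s-p)tD\big)\,C_{s,p}.\tag{5}$$
Here $C_{s,p}$ is the exponential of a constant linear combination of $D$ and $\tau$.

Let $W$ have positive weights, and let $I\subset\mathbb R$ be a compact interval. Let $\mathcal A_I(W)$ be the space of entire $f:\mathbb C\to W$ such that, on each strip and for some $C,m$,
$$\|f_\delta(u+v\omega)\|\le C(1+|v|)^m\exp\Big(\kappa\delta\max_{s\in I}(v-s)^2\Big)\qquad\text{for all }\delta .$$
Write $\mathcal A_s$ when $I=\{s\}$. The following properties are immediate.

* The spaces $\mathcal A_I$ increase with $I$, are stable under $\phi$, and contain all finite sums of monomials.
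* $\Lambda\mathcal A_s=\mathcal A_{s+1}$.
* By (4), $f\in\mathcal A_s$ if and only if $E_s^{-1}f$ has polynomial growth on strips.
* The exponent in the bound is linear in $\delta$. Hence $\mathcal A_I(\mathfrak g_+)$ is a nilpotent algebra and $1+\mathcal A_I(\mathfrak g_+)$ is a group.

For the rest of this section $W$ has a single weight $\delta>0$.

**Lemma 4.** *If $f\in\mathcal A_I(W)$ and $\phi f=f$, then $f$ is a finite sum $\sum_{p\in I}E_pw_p$ with constants $w_p\in W^{b_p}$.*

*Proof.* By (3), $y=E_0^{-1}f$ satisfies $y(t)=by(t+1)$. Expanding in Fourier series on each eigenspace of $b$ gives
$$y(t)=\sum_py_p\,\mathbf e(\delta pt),\qquad y_p\in W^{b_p}.$$
Compute $y_p$ by integrating over $[0,1]+v\omega$. By (4), for every real $v$,
$$\|y_p\|\le C_p(1+|v|)^m\max_{s\in I}e^{2\kappa\delta(p-s)v}.$$
If $p\notin I$, the right side tends to $0$ as $v\to+\infty$ or as $v\to-\infty$. So $y_p=0$. Now apply (5). ∎

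**Lemma 5.** *Suppose $W^{b_s}=0$. Write $b_s=\mathbf e(-Y_s)$, with $Y_s$ diagonalizable and its eigenvalues in $(0,1)$. Then $1-\phi$ is bijective on $\mathcal A_s(W)$, with inverse*
$$(R_sh)(t)=E_s(t)\int_{\frac12+\mathbb R\omega}\frac{\mathbf e(\xi Y_s)}{\mathbf e(\xi)-1}\,(E_s^{-1}h)(t-\xi)\,d\xi .\tag{6}$$
*Lines are oriented in the direction of $\omega$.*

*Proof.* Injectivity follows from Lemma 4. The kernel $k(\xi)=\mathbf e(\xi Y_s)/(\mathbf e(\xi)-1)$ decays exponentially as $\operatorname{Im}\xi\to\pm\infty$. The function $\tilde h=E_s^{-1}h$ has polynomial growth on strips. So the integral $y(t)$ in (6) is entire and has polynomial growth on strips.

Since $b_sk(\xi+1)=k(\xi)$,
$$y(t)-b_sy(t+1)=\Big(\int_{\frac12+\mathbb R\omega}-\int_{-\frac12+\mathbb R\omega}\Big)k(\xi)\tilde h(t-\xi)\,d\xi .$$
The only pole between the two lines is $\xi=0$, so the right side is $\tilde h(t)$. Conclude by (3). ∎

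Let $h\in Q(W)$. For $s<s'$, the difference $R_{s'}h-R_sh$ lies in $\mathcal A_{[s,s']}$ and is fixed by $\phi$. By Lemma 4, $R_sh$ changes only when $s$ crosses a point $p$ with $W^{b_p}\ne0$, and for small $\varepsilon>0$
$$R_{p+\varepsilon}h-R_{p-\varepsilon}h=E_p\,J_ph,\qquad J_ph\in W^{b_p}.$$

**Lemma 6.** *The linear map $J=(J_p)_{0\le p<1}:Q(W)\to\bigoplus_{0\le p<1}W^{b_p}$ is bijective.*

*Proof.* The two dimensions do not depend on $\tau$, and Lemma 1 shows that both equal $\delta\dim W$.

Suppose $Jh=0$, and put $f=R_{-\varepsilon}h$. Since $\Lambda h=h$, uniqueness in Lemma 5 gives $\Lambda f=R_{1-\varepsilon}h$. This equals $f$, because all the intervening jumps vanish. So $f$ is an everywhere convergent two-sided series.

Split $f$ into blocks as in Lemma 2. Since $h=h^{(0)}$, the equation $(1-\phi)f=h$ gives
$$f^{(n)}=\phi^nf^{(0)},\qquad f^{(-1-n)}=\phi^{-n}f^{(-1)}\qquad(n\ge0).$$
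By (2), each of these two sequences is zero or has norms $|q|^{\delta n^2/2+O(n)}$. Convergence forces both to vanish. So $f=0$, and hence $h=0$. ∎

**An explicit formula.** Let $\Pi_p$ be the spectral projector of $b_p$ onto $W^{b_p}$. By (5), we may replace $E_s$ by $E_p$ in (6) if we also replace $Y_s$ by $Y_s+\delta(s-p)$. On $W^{b_p}$ this operator equals $1$ for $s=p+\varepsilon$ and $0$ for $s=p-\varepsilon$. On the other eigenspaces its two values agree. The two kernels therefore differ by $\Pi_p$, and a Gaussian integral gives
$$J_ph=\Pi_p\int_{\mathbb R\omega}E_p^{-1}h\,dt=i\sqrt{\frac{2\pi}{\lambda\delta}}\sum_{0\le x<\delta}\mathbf e(px)\,q^{-(x+\tau/\lambda)^2/(2\delta)}\,\Pi_ph_x .$$

For example, take $W=\mathbb C$, $a=b=1$ and $\delta$ a positive integer. Up to a constant, $J$ is a discrete Fourier matrix times $\operatorname{diag}(q^{-j^2/(2\delta)})_{0\le j<\delta}$. In the analogous computation in [S20, §4.2.4], the diagonal entries involve coefficients of $\theta_q^\delta$, which can vanish. Our entries never vanish, and this is why no bad values of $q$ appear.

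## 4. Stokes matrices and the proof of Theorem A

Let $(V,N)$ be a normal form and put $U=e^N$. This is a finite sum of monomials with nonnegative exponents. A gauge transformation $F$ from $\phi$ to $U\phi$ is a solution of
$$F=U\,\phi(F).\tag{7}$$
For $F=1+\sum_{\delta>0}F_\delta$, equation (7) reads
$$(1-\phi)F_\delta=U_\delta+\sum_{0<\epsilon<\delta}U_\epsilon\,\phi(F_{\delta-\epsilon}).\tag{8}$$
In positive weight $\phi$ raises exponents, so (8) has a unique formal series solution $\hat F$.

**Proposition 7.**

1. *For nonsingular $s$, equation (7) has a unique solution $F_s\in1+\mathcal A_s(\mathfrak g_+)$.*
2. *$F_s$ is constant in $s$ between consecutive singular directions. For each $p$ there is a constant $S_p\in1+\mathfrak g_+^{\,b_p}$ such that, for small $\varepsilon>0$,*
$$F_{p-\varepsilon}^{-1}F_{p+\varepsilon}=E_pS_pE_p^{-1}.\tag{9}$$
*Moreover $S_{p+1}=aS_pa^{-1}$.*
3. *$F_s$ has asymptotic expansion $\hat F$ as $u\to-\infty$, uniformly for bounded $v$.*

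*Proof.* (1) Solve (8) in increasing order of $\delta$, using Lemma 5.

(2) For nonsingular $s<s'$, the product $F_s^{-1}F_{s'}$ lies in $1+\mathcal A_{[s,s']}(\mathfrak g_+)$ and is fixed by $\phi$. Apply Lemma 4 in each weight, recalling that $E_p$ acts on $\mathfrak g$ by conjugation. This gives the constancy and (9).

Since $\Lambda U=U$, uniqueness gives $\Lambda F_s=F_{s+1}$. Apply $\Lambda$ to (9) and use $E_p(t-\omega)=E_{p+1}(t)$. This gives $S_{p+1}=aS_pa^{-1}$.

(3) Let $\mathcal A_s^k\subset\mathcal A_s$ consist of the functions that satisfy a bound
$$\|f_\delta(t)\|\le C|z|^k(1+|t|)^me^{\kappa\delta(v-s)^2}$$
on the whole half-plane $u\le0$. This space is stable under $\phi$ and under multiplication by $U$. In (6) the point $t-\xi$ has first coordinate $u-\frac12$. So by (4), $R_s$ maps $\mathcal A_s^k$ into $\mathcal A_s^{k-\delta/2}$ in weight $\delta$.

For $n>0$, let $\hat F_{<n}$ be the part of $\hat F$ with exponents below $n$, and put $X=F_s-\hat F_{<n}\in\mathcal A_s(\mathfrak g_+)$. Then $X-U\phi(X)$ is a finite sum of monomials with exponents at least $n$. Induction on the weight gives $X\in\mathcal A_s^{n-n_0}$, where $n_0$ is half the sum of the positive weights of $\mathfrak g$. Since $n$ is arbitrary, (3) follows. ∎

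**Proposition 8.** *The assignment $(V,N)\mapsto(V,S)$ is an isomorphism of tensor categories from normal forms to Stokes data.*

*Proof.* In this proof $s$ is taken outside a discrete set containing the singular directions of all the data involved.

*Functoriality.* Let $\psi:(V,N)\to(V',N')$ be a morphism. Then $X=\psi F_s-F'_s\psi$ lies in $\mathcal A_s(\operatorname{Hom}(V,V')_+)$ and satisfies $X=U'\phi(X)$. Its lowest-weight component is fixed by $\phi$, so $X=0$ by Lemma 4. By (9), $\psi S_p=S'_p\psi$.

*Tensor products.* The function $F_s\otimes F'_s$ satisfies the equation and the growth condition for $V\otimes V'$. By uniqueness it is the sum attached to $V\otimes V'$. The operator $E_p$ of $V\otimes V'$ is $E_p\otimes E'_p$. So the Stokes matrices of $V\otimes V'$ are $S_p\otimes S'_p$.

*Bijectivity on objects.* Fix $V$. Suppose $N$ and $N'$ agree in weights below $\delta$, and put $h=N'_\delta-N_\delta$. Modulo weights above $\delta$, equations (8) and (9) give successively
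$$U'-U\equiv h,\qquad F'_s-F_s\equiv R_sh,\qquad S'_p-S_p\equiv J_ph .$$
Thus the weight-$\delta$ part of $(S_p)_{0\le p<1}$ equals $JN_\delta$ plus a function of the $N_\epsilon$ with $\epsilon<\delta$. By Lemma 6 and induction on $\delta$, the map
$$\bigoplus_{\delta>0}Q(\mathfrak g_\delta)\longrightarrow\prod_{0\le p<1}(1+\mathfrak g_+^{\,b_p}),\qquad N\mapsto(S_p),$$
is bijective. Each family on the right extends uniquely to a Stokes datum on $V$.

*Fullness.* Let $\psi:(V,S)\to(V',S')$ be a morphism of Stokes data. Then $g(x,x')=(x,x'+\psi x)$ is an automorphism of the Stokes datum $V\oplus V'$. By functoriality, the normal forms $N\oplus N'$ and $g(N\oplus N')g^{-1}$ have the same Stokes matrices. They are therefore equal, which means $\psi N=N'\psi$. Faithfulness is clear. ∎

**Proof of Theorem A.** Propositions 3 and 8 give the equivalence. Since $N=0$ gives $S_p=1$, they also give (1) and (2).

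For (3), view Stokes data as representations of the free group on the symbols $\exp(xD)$ for $x\in\mathbb C$, $a$, $b$, $e^\tau$, and $S_p$ for $0\le p<1$. They form a full subcategory that is stable under sums, tensor products, duals and subquotients. By Tannakian duality [DM], the Galois group of an object is the Zariski closure of the image of this free group. ∎

In particular, the tensor category $\mathcal E$ is independent of $q$ up to equivalence.

## 5. Proof of Theorem B

Let $(V,S)$ be a Stokes datum. On $\mathfrak g_\delta$ the operator $a^{r_\delta}$ is diagonalizable and commutes with $a$ and $b$. Define $\Psi(\delta,p,\alpha)$ to be the component of $\log S_p$ in the $\alpha$-eigenspace of $a^{r_\delta}$ on $\mathfrak g_\delta$.

This component has weight $\delta$ and is fixed by $b_p$, which gives the first two relations in (1). The identity $S_{p+1}=aS_pa^{-1}$ gives the third. Iterating the third gives $\Psi(\delta,p+r_\delta,\alpha)=\alpha\Psi(\delta,p,\alpha)$. Since $\mathfrak L$ is free, we obtain an admissible representation.

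Conversely, take an admissible representation. The relations (1) place the image of $\Psi(\delta,p,\alpha)$ in the $\alpha$-eigenspace of $a^{r_\delta}$ on $\mathfrak g_\delta^{\,b_p}$. For each $p$ only finitely many of these spaces are nonzero. Hence
$$S_p=\exp\sum_{\delta,\alpha}\Psi(\delta,p,\alpha)$$
defines a Stokes datum.

The two constructions are mutually inverse and preserve morphisms. They preserve tensor products because $\log(S_p\otimes S'_p)=\log S_p\otimes1+1\otimes\log S'_p$.

Finally, an algebraic group containing $\exp(\mathbb CD)$ and $a$ contains $S_p$ if and only if its Lie algebra contains all the $\Psi(\delta,p,\alpha)$. Also $\mathbf e(\mathbb QD)$ is Zariski dense in $\exp(\mathbb CD)$. The assertion on Galois groups now follows from Theorem A(3). ∎

## 6. The inverse problem

We first describe $H_V$. Let $n$ be the least common denominator of the weights of $V$, which is the order of $\mathbf e(D)$. The Zariski closure of $\langle\exp(\mathbb CD),a^n,b^n\rangle$ is a central diagonalizable subgroup of finite index in $H_V$. Together with $aba^{-1}b^{-1}=\mathbf e(D)$, this gives:

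* **(a)** $H_V^\circ$ is a central torus, and $nD$ is a cocharacter of it.
* **(b)** $[H_V,H_V]$ is generated by $\mathbf e(D)$, so it has order $n$.
* **(c)** $H_V/H_V^\circ$ is abelian and generated by the classes of $a$ and $b$.

### Proof of Theorem D

A Stokes datum on $V$ is an arbitrary family $\Delta_p=\log S_p\in\mathfrak g_+^{\,b_p}$, $0\le p<1$. By Theorem A(3), its Galois group is $\exp(\mathfrak s)\rtimes G_V$, where $\mathfrak s$ is the smallest $G_V$-stable Lie subalgebra containing the $\Delta_p$. We must decide which $\mathfrak s$ arise.

Fix a $G_V$-stable Lie subalgebra $\mathfrak s\subset\mathfrak g_+$. The Lie algebra $\mathbb C\tau\oplus\mathfrak s$ is nilpotent, with abelianization $\mathbb C\tau\oplus\bar{\mathfrak s}$. A subalgebra of a nilpotent Lie algebra that surjects onto the abelianization is the whole algebra. Also, the preimage in $\mathfrak s$ of an $H_V$-submodule of $\bar{\mathfrak s}$ is a $G_V$-stable subalgebra. So elements $\Delta_p\in\mathfrak s^{b_p}$ generate $\mathfrak s$ as a $G_V$-stable Lie algebra if and only if their images generate $\bar{\mathfrak s}$ as an $H_V$-module.

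Since $b_p$ is diagonalizable, $\mathfrak s^{b_p}\to\bar{\mathfrak s}^{\,b_p}$ is onto. The question is therefore whether $\bar{\mathfrak s}$ can be generated by one vector from each $\bar{\mathfrak s}^{\,b_p}$, $0\le p<1$. This can be decided on each isotypic component separately.

Let $W\otimes\mathbb C^m$ be such a component, with $W$ irreducible of weight $d/r$ in lowest terms. By Lemma 1, $W^{b_p}$ is nonzero for exactly $d$ values of $p\in[0,1)$, and these spaces are lines $\mathbb Cw_1,\dots,\mathbb Cw_d$. The available vectors are $w_j\otimes y_j$, with $y_j\in\mathbb C^m$ arbitrary. They generate $W\otimes\operatorname{span}(y_1,\dots,y_d)$. This can be the whole component if and only if $m\le d$. ∎

### Proof of Theorem C

*Necessity.* Let $G=\exp(\mathfrak s)\rtimes G_V$ as in Theorem D. By (a), $H_V$ is reductive. Hence
$$\mathfrak u=\mathbb C\tau\oplus\mathfrak s,\qquad H\cong H_V,\qquad\mathfrak u^{\rm ab}=\mathbb C\tau\oplus\bar{\mathfrak s}.$$
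Conditions 1 and 2 follow from (c) and (a). The group $H_V$ fixes $\tau$, and the cocharacter $nD$ has only positive weights on $\bar{\mathfrak s}$. This gives conditions 3 and 4. The statement on denominators is (b).

*Sufficiency.* Assume conditions 1–4, and fix a faithful representation $G\subset\mathrm{GL}(V)$. By the Levi decomposition [Mos], we may regard $H$ as a subgroup of $G$, with $G=G_u\rtimes H$. We construct a formal datum on $V$.

**Choice of $a$ and $b$.** Since $T$ is central, divisible and of finite index, every coset of $T$ in $H$ contains an element of finite order. Choose $a,b'$ of finite order whose classes generate $H/T$. Choose $\theta\in T\cong(\mathbb C^*)^k$ whose coordinates have modulus $1$ and are multiplicatively independent. Put $b=b'\theta$.

Then $a$ and $b$ are diagonalizable with eigenvalues of modulus $1$. Some power of $b$ is a positive power of $\theta$, and so generates a Zariski dense subgroup of $T$. Hence $\langle a,b\rangle$ is Zariski dense in $H$.

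**Choice of $D$.** The commutator $aba^{-1}b^{-1}$ lies in $T$ by condition 1. It is central and $a$ has finite order, so it has finite order. It therefore equals $\mathbf e(D_0)$ for a rational cocharacter $D_0\in\operatorname{Lie}T$.

Let $\chi\in\operatorname{Lie}T$ be the cocharacter of condition 4, and put $D=D_0+\ell\chi$ with $\ell$ a positive integer. Then $\mathbf e(D)=\mathbf e(D_0)$, so $ab=\mathbf e(D)ba$. Take $\ell$ so large that every eigenvalue of $D$ on $\mathfrak u^{\rm ab}/(\mathfrak u^{\rm ab})^T$ exceeds $\dim\mathfrak u^{\rm ab}$.

**Choice of $\tau$.** Take an $H$-stable complement $\mathfrak m$ of $[\mathfrak u,\mathfrak u]$ in $\mathfrak u$. Let $\tau$ span $\mathfrak m^T$, with $\tau=0$ if this space is zero. It is nilpotent, and it commutes with $H$ by condition 3.

Now $(V,D,a,b,\tau)$ is a formal datum with $H_V=H$. The space $\mathfrak m$ generates $\mathfrak u$, and it is the sum of $\mathbb C\tau$ and spaces of positive weight. Hence $\mathfrak u=\mathbb C\tau\oplus\mathfrak s$, where $\mathfrak s=\mathfrak u\cap\mathfrak g_+$. Thus
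$$G=\exp(\mathfrak s)\rtimes G_V,\qquad\bar{\mathfrak s}\cong\mathfrak u^{\rm ab}/(\mathfrak u^{\rm ab})^T.$$
Every weight $d/r$ of $\bar{\mathfrak s}$ satisfies $d\ge d/r>\dim\bar{\mathfrak s}$. So the multiplicity condition of Theorem D holds, and $G\subset\mathrm{GL}(V)$ is the Galois group of a module. ∎

**Example.** Let $Q_8\subset\mathrm{GL}_2(\mathbb C)$ be the quaternion group. By Theorem C, the affine group $\mathbb C^2\rtimes(\mathbb C^*\cdot Q_8)$ is a local $q$-difference Galois group for every $|q|>1$. In every realization the slopes have least common denominator $2$, so this group does not occur in the integral-slope theory.
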